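\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Note on the stable cohomological dimension of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov and B\"ohning conjectured that the top degree of the stable cohomology of a finite group can be computed with constant coefficients. We give counterexamples among $p$-groups for every prime $p$, and we show that the ratio of the two degrees is unbounded as $p$ varies. We also construct $p$-groups whose stable cohomology is nonzero in a degree quadratic in the rank.
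\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $W$ be a faithful complex representation of $G$ and put $K_G=\C(W)^G$. For a finite $G$-module $M$, consider the inflation map
\begin{equation}\label{infl}
H^j(G,M)\to H^j(K_G,M).
\end{equation}
Its kernel consists of the classes which are \emph{negligible} over $\C$ in the sense of Serre \cite{GMS}. Its image is Bogomolov's \emph{stable cohomology} $H^j_s(G,M)$ \cite{Bo}. Neither depends on $W$. The \emph{stable cohomological dimension} of $G$ is
$$s(G)=\max\{j\ :\ H^j_s(G,M)\neq 0\text{ for some finite $G$-module }M\}.$$
We write $s_0(G)$ for the same maximum taken over the finite modules with trivial action. If $G$ is a $p$-group, we write $r(G)$ for the largest rank of an elementary abelian subgroup. Both $s_0(G)$ and $r(G)$ are at most $s(G)$.

The invariant $s(G)$ was studied by Bogomolov and B\"ohning \cite{BB14}, who conjectured that
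\begin{equation}\label{conj}
s(G)=s_0(G).
\end{equation}
The essential case is that of $p$-groups, since $s(G)$ is computed on Sylow subgroups. The three numbers $r$, $s_0$ and $s$ are known to agree for abelian $p$-groups, for iterated wreath products of $\Z/p$ and for the Heisenberg group of order $p^3$ \cite{BB13, BB14, TY}. The negligible classes of degree two were determined for arbitrary coefficients by Merkurjev and Scavia \cite{MS}. Recent bounds on the degree beyond which every class is negligible, in particular for abelian groups, are given in \cite{GM}. The examples of Saltman \cite{Sa} and Peyre \cite{Pe} for Noether's problem provide stable classes of degree two and three which abelian subgroups do not detect.

We show that (\ref{conj}) fails at every prime, by an arbitrarily large amount, and that it cannot be repaired by an absolute multiplicative constant.

\begin{thm}\label{main}
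\begin{itemize}
\item[(i)] For every prime $p$ and every $n\geq 1$ there is a finite $p$-group $G$ with $s_0(G)=n$ and $s(G)\geq 2n$.
\item[(ii)] Let $n\geq 2$. For all but finitely many primes $p$, the free group $G$ of class two and exponent $p$ on $n$ generators satisfies
$$s_0(G)\leq 2n\qquad\text{and}\qquad \binom n2+1\leq s(G)\leq 3\binom n2+n.$$
\end{itemize}
\end{thm}

In these examples $s(G)$ is large because the rank is large. One may therefore ask whether $s(G)$ is equal, or at least proportional, to $r(G)$. This is false as well, already with coefficients $\F_p$.

\begin{thm}\label{rank}
Let $m\geq 1$ and let $p>2m^2$ be a prime. There is a finite $p$-group $G$ such that
$$r(G)\leq 8m\qquad\text{and}\qquad H^{2m^2}_s(G,\F_p)\neq 0.$$
\end{thm}

Section \ref{neg} contains a criterion for negligibility in terms of abelian subgroups. Part (i) of Theorem \ref{main} is a short application of it, given in section \ref{modular}. For the groups of part (ii) this criterion is not available. In section \ref{free} we factor (\ref{infl}) through the cohomology of an infinite nilpotent group, we find generators for this ring, and we use the norm residue theorem to show that most of their products vanish. Theorem \ref{rank} is proved in section \ref{padic}, where the class is detected in a field with a $p$-adic valuation. The use of such valuations to prove that a class survives at the generic point goes back to Bloch and Esnault \cite{BE}; see also \cite{FKW}.

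\section{Negligible classes, revisited}\label{neg}

\subsection{The generic point}
We denote by $\Gal(K)$ the absolute Galois group of a field $K$. All our fields contain $\C$, and we omit Tate twists. For a $G$-module $M$ put
$$H^j(\eta,M)=\varinjlim_U H^j(U(\C),M),$$
where $U$ runs over the nonempty Zariski open subsets of the quotient by $G$ of the free locus of $W$. For finite $M$ this group is $H^j(K_G,M)$.

We will use the following known facts.

\begin{prop}\label{facts}
\begin{itemize}
\item[(i)] Let $M$ be finite. A class $f\in H^j(G,M)$ is negligible if and only if $\varphi^*f=0$ for every field $K\supset\C$ and every continuous homomorphism $\varphi:\Gal(K)\to G$. In particular, negligible classes pull back to negligible classes.
\item[(ii)] If $\rho^*f\neq 0$ for some homomorphism $\rho:\Z^j\to G$, then $f$ is not negligible. For a $p$-group one has $s(G)\geq r(G)$.
\item[(iii)] The groups $H^j(\eta,\Z)$ are torsion free. Hence the maps $H^j(\eta,\Z/m)\to H^j(\eta,\Q/\Z)$ are injective.
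\item[(iv)] Let $K\supset\C$, let $x\in H^1(K,\F_p)$ and let $L/K$ be the extension defined by the kernel of $x$. The kernel of $H^j(K,\F_p)\to H^j(L,\F_p)$ is $x\cdot H^{j-1}(K,\F_p)$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) expresses the versality of $W\to W/G$, see \cite{Bo, GMS}. For (ii), apply (i) to $K=\C((t_1))\dots((t_j))$. The inequality follows by Shapiro's lemma \cite[\S 2]{BB14}. The last two parts are consequences of the norm residue theorem \cite{Vo11}. For (iii) see \cite[Th\'eor\`eme 3.1]{CTV}. Part (iv) is \cite[Proposition 5.2]{Vo03} when $\Gal(K)$ is a pro-$p$ group, and the general case follows by a transfer argument.
\end{proof}

\subsection{Computations for groups with an abelian subgroup of index $p$}
Let $\mathcal C$ be the class of finite direct products of $p$-groups, each of which has an abelian subgroup of index at most $p$. If $G\in\mathcal C$ and $g\in G$, then the centralizer $Z_G(g)$ is in $\mathcal C$. The next lemma is an instance of Bogomolov's method of residues and centralizers, compare \cite{Bo, BB13}.

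\begin{lemma}\label{tori}
Let $G\in\mathcal C$ and $f\in H^j(G,\Z/m)$. If $\rho^*f=0$ for every homomorphism $\rho:\Z^j\to G$, then $f$ is negligible.
\end{lemma}

\begin{proof}
We first check that, for a suitable $W$, the field $K_G$ has no unramified cohomology in positive degree. It suffices to find a dominant rational map from a rational variety to $W/G$ whose generic fibre has a smooth rational point. Indeed, the cohomology of $K_G$ then injects into that of a purely transcendental extension of $\C$. This property passes to products, and it is clear for abelian groups.

So let $A\subset G$ be an abelian subgroup of index $p$. The regular representation of $G$ has a basis in which $A$ is diagonal and $G$ is monomial. Let $T$ be the corresponding torus, and let $W$ be the sum of this representation and of a faithful character of $G/A$. Then $W/G$ is birational to $(T/A\times\C^*)/(G/A)$. The generic fibre of the projection to $\C^*/(G/A)$ is a torsor under a torus $S$ over $\C(t)$, split by a cyclic extension. This torsor is trivial because $\C(t)$ has cohomological dimension one. By the theorem of Endo and Miyata there is a torus $S'$ such that $S\times S'$ is rational over $\C(t)$, see \cite[Proposition 2]{CTS77} and \cite[Proposition 7.4]{CTS87}. The projection $S\times S'\to S$ gives the required map.

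We now argue by induction on $j$, the case $j=0$ being trivial. Let $v$ be a discrete valuation of $K_G$, trivial on $\C$. The completion is of the form $\kappa((t))$ and has Galois group $\Gal(\kappa)\times\hat\Z$. Let $g\in G$ be the image of $1\in\hat\Z$, so that $\Gal(\kappa)$ maps to $Z_G(g)$. The pull-back of $f$ under
$$Z_G(g)\times\Z\to G,\qquad (h,k)\mapsto hg^k,$$
has a K\"unneth component $f_g\in H^{j-1}(Z_G(g),\Z/m)$. Up to sign, the residue of $f$ at $v$ is the pull-back of $f_g$ to $\Gal(\kappa)$. The class $f_g$ vanishes on every $\Z^{j-1}\to Z_G(g)$, since together with $g$ such a homomorphism defines a homomorphism $\Z^j\to G$. By induction $f_g$ is negligible. Thus the image of $f$ in $H^j(K_G,\Z/m)$ is unramified, hence zero.
\end{proof}

\begin{lemma}\label{star}
Let $\Sigma$ be a finite group of exponent $p$ and let $x:\Sigma\to\F_p$ be a nonzero character with abelian kernel $A$. Assume that the centre $Z$ of $\Sigma$ has rank $n-1$ and lies in $[\Sigma,\Sigma]$. Let $h\in H^j(\Sigma,\F_p)$ be a class whose restriction to $A$ is zero. Then:
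\begin{itemize}
\item[(i)] $h$ is negligible if $j>n$;
\item[(ii)] $yh$ is negligible for every $y\in H^1(\Sigma,\F_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma \ref{tori}. Let $\rho:\Z^k\to\Sigma$ be a homomorphism. If its image lies in $A$, then $\rho^*h=0$. Otherwise the image contains some $g\notin A$, and it lies in $Z_\Sigma(g)=\langle g\rangle\times Z\simeq(\Z/p)^n$. Then $\rho$ factors through $\Z^n$, which gives (i).

On $\langle g\rangle\times Z$ the character $y$ is a multiple of $x$. So for (ii) we need only show that $\rho^*(xh)=0$ when $k=j+1$. Choose a basis of $\Z^{j+1}$ whose first $j$ vectors are killed by $x\rho$. They span a subgroup $\Z^j$ which maps to $A$. The value of $\rho^*(xh)$ on the fundamental class of $\Z^{j+1}$ is a multiple of the value of $\rho^*h$ on that of $\Z^j$, which is zero.
\end{proof}

\section{Modular groups}\label{modular}

Let $p$ be any prime and let
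$$D=\langle a,b\mid a^{p^3}=b^p=1,\ bab^{-1}=a^{1+p^2}\rangle$$
be the modular group of order $p^4$. It belongs to $\mathcal C$ and contains $\langle a^{p^2},b\rangle\simeq(\Z/p)^2$. It is metacyclic, so each of its subgroups is generated by two elements.

We recall why $H_2(D,\Z)=0$. In the spectral sequence of the normal subgroup $\langle a\rangle$, the only term of total degree two which can be nonzero is $H_1(\langle b\rangle,\Z/p^3)$. This is the quotient of the invariants by the norms. Both are equal to $p\Z/p^3$, since $\sum_{i<p}(1+p^2)^i\equiv p \pmod{p^2}$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $G=D^n$. Then $s(G)\geq r(G)\geq 2n$.

Any homomorphism $\rho:\Z^j\to G$ factors through a product $(\Z^2)^n\to D^n$ of $n$ homomorphisms $\Z^2\to D$. If $j>n$, the group $H_j((\Z^2)^n,\Z)$ is generated by cross products having a factor in $H_2(\Z^2,\Z)$. These map to zero in $H_j(G,\Z)$, because $H_2(D,\Z)=0$. Hence $\rho^*$ vanishes on $H^j(G,\Z/m)$ for all $m$, and Lemma \ref{tori} gives $s_0(G)\leq n$.

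Let $\chi:D\to\F_p$ be the character with $\chi(a)=1$ and $\chi(b)=0$. The class $\chi\times\dots\times\chi$ is nonzero on the homomorphism $\Z^n\to G$ defined by the $n$ copies of $a$. Therefore $s_0(G)=n$.
\end{proof}

\begin{rem}
For $p=2$ one cannot save (\ref{conj}) by taking the maximum of $s_0$ over all subgroups. The abelian subgroups of the quaternion group $Q_8$ are cyclic, so $s_0(H)\leq 1$ for every $H\subset Q_8$ by Lemma \ref{tori}. We claim that $s(Q_8)\geq 2$.

Write $Q_8=F/R$ with $F$ free of rank two, and consider the extension $\tilde Q=F/R^2[R,R]$ of $Q_8$. Its kernel $M$ is the first homology modulo $2$ of the Cayley graph, a submodule of dimension $9$ of $\F_2[Q_8]^2$. The central involution $z\in Q_8$ has a fixed space of dimension $8$ on $\F_2[Q_8]^2$. So it acts nontrivially on $M$, and it has no central lift to $\tilde Q$. Take a field $\kappa\supset\C$ with a surjection $\Gal(\kappa)\to Q_8$, and extend it to $\Gal(\kappa((t)))=\Gal(\kappa)\times\hat\Z$ by $1\mapsto z$. A lift to $\tilde Q$ would be surjective on $\Gal(\kappa)$, since $\tilde Q$ and $Q_8$ have the same Frattini quotient. It would thus give a central lift of $z$. So the class of $\tilde Q$ in $H^2(Q_8,M)$ is not negligible.
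\end{rem}

\section{Free groups of class two}\label{free}

For an abelian group $L$, let $G(L)$ be the set $L\times\Lambda^2L$ with the product
$$(v,z)(v',z')=(v+v',\,z+z'+v\wedge v').$$
This is a functor of $L$. Fix $n\geq 2$ and an odd prime $p$, and put
$$N=\binom n2,\qquad \Gamma=G(\Z^n),\qquad G=G(\F_p^n).$$
Then $G$ is the free group of class two and exponent $p$ on $n$ generators, and $r(G)\geq N+1$. The space $B\Gamma$ is a compact nilmanifold of dimension $n+N$.

\begin{prop}\label{key}
\begin{itemize}
\item[(i)] $H^j_s(G,M)=0$ for $j>n+3N$ and every finite $G$-module $M$.
\item[(ii)] For all but finitely many $p$, one has $H^j_s(G,\F_p)=0$ for $j>2n$.
\item[(iii)] The group $H_j(G,\Z)$ is killed by $p$ if $0<2j<p$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The bounds on $s(G)$ follow from Propositions \ref{facts}(ii) and \ref{key}(i). Let $p>2(n+3N)$ be a prime for which Proposition \ref{key}(ii) holds. Let $f\in H^j(G,\Z/m)$ with $j>2n$. To show that $f$ is negligible, we may assume that $j\leq n+3N$. By (iii), the image of $f$ in
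$$H^j(G,\Q/\Z)=\mathrm{Hom}(H_j(G,\Z),\Q/\Z)$$
is killed by $p$, so it comes from $H^j(G,\F_p)$. By (ii) it vanishes in $H^j(\eta,\Q/\Z)$. We conclude by Proposition \ref{facts}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In the first two steps we find generators for the cohomology of $\Gamma$ and we show that they come from $G$. The last three steps prove (i), (ii) and (iii) in turn.

\medskip
\emph{Step 1: generators for the cohomology of $\Gamma$.}

For a surjective linear form $x:\Z^n\to\Z$, put
$$\Sigma_x=\Gamma/\Lambda^2(\ker x),\qquad A_x=\ker(x:\Sigma_x\to\Z).$$
The group $A_x$ is free abelian of rank $2n-2$, and $\Sigma_x=A_x\rtimes\Z$. The generator $\sigma$ of $\Z$ satisfies $(\sigma-1)^2=0$ on $A_x$. Let $I_x\subset H^*(\Gamma,\Z)$ be the image under inflation of
$$\ker\big(H^*(\Sigma_x,\Z)\to H^*(A_x,\Z)\big).$$
We claim that the subring $B$ generated by all the $I_x$ has finite index in $H^*(\Gamma,\Z)$.

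It suffices to show that $B\otimes\R=H^*(\Gamma,\R)$. By Nomizu's theorem \cite{No}, the latter is the cohomology of the Lie algebra $\mathfrak h=\R^n\oplus\Lambda^2\R^n$. The same holds, compatibly, for $\Sigma_x$ and $A_x$. The group $GL_n(\R)$ acts on $\mathfrak h$. Its subgroup $GL_n(\Q)$ permutes the subspaces $I_x\otimes\R$, because each of them depends only on the rational hyperplane $\ker x$. By density, $B\otimes\R$ is stable under $GL_n(\R)$.

As a representation of $GL_n$, the space $H^*(\mathfrak h)$ is the sum of the Schur modules $S_\lambda((\R^n)^*)$ over the self-conjugate partitions $\lambda$ with at most $n$ parts \cite{Si}. We need to show that $B\otimes\R$ contains their highest weight vectors. The complex $\Lambda\mathfrak h^*$ is generated by elements $x_i$ and $z_{ij}$, $i<j$, where $dx_i=0$ and $dz_{ij}$ is a multiple of $x_ix_j$. Its monomials correspond to symmetric matrices with entries $0$ and $1$: the generator $x_i$ gives the entry $(i,i)$, and $z_{ij}$ gives the entries $(i,j)$ and $(j,i)$. The weight of a monomial is the list of the row sums. For a self-conjugate $\lambda$, the only such matrix with row sums $\lambda$ is the Young diagram of $\lambda$. So the highest weight vector of $S_\lambda$ is the class of
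$$\prod_{i\,:\,\lambda_i\geq i}\mu_i,\qquad\text{where}\quad \mu_i=x_i\prod_{i<j\leq\lambda_i}z_{ij}.$$
Each $\mu_i$ is closed, comes from the Lie algebra of $\Sigma_{x_i}$ and vanishes on that of $A_{x_i}$. Its class thus lies in $I_{x_i}\otimes\R$, and the claim follows.

Consequently, the map $B\to H^*(\Gamma,\F_p)$ is surjective for all but finitely many $p$.

\medskip
\emph{Step 2: descent of the generators to $G$.}

For a nonzero linear form $x$ on $\F_p^n$, define in the same way
$$\bar\Sigma_x=G/\Lambda^2(\ker x)=\bar A_x\rtimes\Z/p.$$
Let $J_x\subset H^*(G,\F_p)$ be the image of the kernel of $H^*(\bar\Sigma_x,\F_p)\to H^*(\bar A_x,\F_p)$. The centre of $\bar\Sigma_x$ is its commutator subgroup and has rank $n-1$, so Lemma \ref{star} applies to $\bar\Sigma_x$.

Assume that $p\geq 2n$. Let $x$ be as in Step 1, and denote its reduction also by $x$. We claim that every element of $I_x$, reduced modulo $p$, is the inflation of an element of $J_x$.

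Write $A=A_x$ and $\Sigma=\Sigma_x$. In degree $q+1$, the kernel of the restriction to $A$ is $H^1(\Z,\Lambda^qA^*)$, and we may assume that $q\leq 2n-2$. Let $\xi\in H^1(\Sigma,A)$ be the class of the crossed homomorphism $a\sigma^k\mapsto a$, and let $\xi^q\in H^q(\Sigma,A^{\otimes q})$ be its cup power. The map
$$H^1(\Z,(A^*)^{\otimes q})\to H^1(\Z,\Lambda^qA^*)$$
is surjective. By the multiplicativity of the spectral sequence of $A\subset\Sigma$, every element of our kernel is therefore of the form $\theta\cup\xi^q$ with $\theta\in H^1(\Z,(A^*)^{\otimes q})$.

On $(A^*)^{\otimes q}$ one has $(\sigma-1)^{q+1}=0$, and $q+1\leq p-1$. Hence the norm $1+\sigma+\dots+\sigma^{p-1}\equiv(\sigma-1)^{p-1}$ vanishes modulo $p$, and the reduction of $\theta$ is inflated from a class $\bar\theta$ on $\Z/p$. The reduction of $\xi$ is inflated from a class $\bar\xi$ on $\bar\Sigma_x$. The class $\bar\theta\cup\bar\xi^q$ restricts to zero on $\bar A_x$, because $\bar\theta$ does. This proves the claim.

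\medskip
\emph{Step 3: an intermediate group, and proof of (i).}

Consider the group
$$P=\Gamma/p\Lambda^2\Z^n=G\times_{\F_p^n}\Z^n.$$
Let $U\subset W/G$ be a small enough open set. Each of the $n$ coordinate characters $\pi_1(U)\to G\to\F_p$ is then the Kummer class of an invertible function on $U$. It is therefore the reduction of an integral character, the winding number of that function. So $\pi_1(U)\to G$ lifts to $P$. We fix such a lift, and obtain a factorization
$$H^*(G,M)\to H^*(P,M)\to H^*(\eta,M).$$

The central extension $\Gamma\to P$ has kernel $p\Lambda^2\Z^n\simeq\Z^N$. It defines classes $c_{ij}\in H^2(P,\Z)$, $i<j$, and a fibration
\begin{equation}\label{fib}
B\Gamma\to BP\to(\C\bP^\infty)^N.
\end{equation}
Comparing with the extension $\Gamma\to\Z^n$, we see that $pc_{ij}$ is the inflation of $\pm 2x_ix_j\in H^2(\Z^n,\Z)$. Hence the classes $c_{ij}^2$ are torsion, and so is every monomial in the $c_{ij}$ of cohomological degree greater than $n$. By Proposition \ref{facts}(iii), all these classes vanish in $H^*(\eta,\Z)$.

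Let $\mathcal L_{ij}$ be the complex line bundle on $BP$ with Chern class $c_{ij}$. Let $Y\to BP$ be the fibre product of the unit sphere bundles of the $\mathcal L_{ij}\oplus\mathcal L_{ij}$. Over $\C\bP^\infty$, the corresponding sphere bundle has the homotopy type of $\C\bP^1$. So, up to homotopy, $Y$ fibres over $(\C\bP^1)^N$ with fibre $B\Gamma$, and $H^j(Y,M)=0$ for $j>n+3N$. Shrink $U$ so that the Euler classes $c_{ij}^2$ vanish on it. The Gysin sequences then show that
$$H^j(U,M)\to H^j(U\times_{BP}Y,M)$$
is injective. Thus $H^j(P,M)\to H^j(U,M)$ is zero for $j>n+3N$, which proves (i).

\medskip
\emph{Step 4: products of generators, and proof of (ii).}

Let $p$ be large enough for Steps 1 and 2. The subalgebra of $H^*(P,\F_p)$ generated by the inflations of the $J_x$ then surjects onto $H^*(\Gamma,\F_p)$. By the Leray--Hirsch theorem for (\ref{fib}), the algebra $H^*(P,\F_p)$ is generated by the $c_{ij}$ and the $J_x$.

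We now compute in $H^*(\eta,\F_p)=H^*(K_G,\F_p)$. Let $h\in J_x$ and $h'\in J_{x'}$, where $x=x'$ is allowed. The class $h'$ vanishes in the extension of $K_G$ defined by $x'$. By Proposition \ref{facts}(iv), we can write $h'=x'u$ with $u\in H^*(K_G,\F_p)$. On the other hand, $x'h=0$ by Lemma \ref{star}(ii). Therefore
$$hh'=0\quad\text{in }H^*(K_G,\F_p).$$
It follows that the image of $H^*(P,\F_p)$ is spanned by the classes $c$ and $ch$, where $c$ is a monomial in the $c_{ij}$ and $h$ is a homogeneous element of some $J_x$. The class $c$ vanishes if its degree exceeds $n$, by Step 3. The same holds for $h$, by Lemma \ref{star}(i). So the image is zero in degrees greater than $2n$.

\medskip
\emph{Step 5: proof of (iii).}

Consider the functor $\Phi(V)=H_j(G(V),\Z)$ from finite dimensional $\F_p$-vector spaces to finite abelian $p$-groups. It has a filtration whose quotients are subquotients of the groups $H_a(V,H_b(\Lambda^2V,\Z))$ with $a+b=j$. So the length of $\Phi(\F_p^d)$ is $O(d^{2j})$ as $d\to\infty$. Now $\Phi(\F_p^d)$ contains $\binom dk$ copies of the $k$-th cross effect evaluated at $(\F_p,\dots,\F_p)$. The cross effects of order $k>2j$ therefore vanish, and $\Phi$ is a polynomial functor of degree at most $2j$ in the sense of \cite{EM}.

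In particular, the map
$$\phi:\Z\to\mathrm{End}(H_j(G,\Z)),\qquad \phi(t)=\Phi(t\cdot\mathrm{id}),$$
is polynomial of degree at most $2j$. As $2j<p$, it can be written uniquely as $\phi(t)=\sum_{w=0}^{2j}t^we_w$, and $e_0=\phi(0)=0$. We have $\phi(t+p)=\phi(t)$. Comparing the coefficients of $t^{w-1}$ gives
$$pw\,e_w+\sum_{w'>w}\binom{w'}{w-1}p^{\,w'-w+1}e_{w'}=0.$$
By descending induction, $pe_w=0$ for all $w\geq 1$. Hence $p$ kills $\phi(1)=\mathrm{id}$.
\end{proof}

\section{A $p$-adic construction of stable classes}\label{padic}

Let $n\geq 2$ and let $p>n$ be a prime. Put $V=\F_{p^2}^n$ and let $V^*$ be its dual over $\F_p$. It is an $\F_{p^2}$-vector space, of which we fix a basis $w_1,\dots,w_n$.

\begin{prop}\label{field}
There are a field $K\supset\C$ and an $\F_p$-linear map $\psi:V^*\to H^1(K,\F_p)$ such that:
\begin{itemize}
\item[(i)] $\psi(\lambda w)\,\psi(w')=\psi(w)\,\psi(\lambda w')$ for all $\lambda\in\F_{p^2}$ and $w,w'\in V^*$;
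\item[(ii)] $\psi(w_1)\cdots\psi(w_n)\neq 0$ in $H^n(K,\F_p)$.
\end{itemize}
\end{prop}

To obtain groups of small rank from this, we adapt the counting argument of Olshanskii \cite{Ol}; see also \cite{BGH}.

\begin{proof}[Proof of Theorem \ref{rank}]
Let $n=2m^2$ and fix $\iota\in\F_{p^2}\setminus\F_p$. To a symmetric $\F_p$-bilinear form $\beta$ on $V$ we attach the alternating form
$$b_\beta(v,v')=\beta(\iota v,v')-\beta(v,\iota v').$$
Being bilinear, $b_\beta$ is a $2$-cocycle on $V$. Let $\varphi:\Gal(K)\to V$ be the homomorphism with $\varphi^*w=\psi(w)$. For $\beta=w\otimes w$ we have
$$\varphi^*[b_\beta]=\psi(\iota w)\psi(w)-\psi(w)\psi(\iota w)=0.$$
Since $p$ is odd, the forms $w\otimes w$ span the symmetric forms. So $\varphi^*[b_\beta]=0$ for every $\beta$.

Let $k=4m$, choose symmetric forms $\beta_1,\dots,\beta_k$, and let $G$ be the central extension of $V$ by $\F_p^k$ with cocycle $(b_{\beta_1},\dots,b_{\beta_k})$. Then $\varphi$ lifts to $G$. By Propositions \ref{field}(ii) and \ref{facts}(i), the class $w_1\cdots w_n\in H^n(G,\F_p)$ is not negligible.

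It remains to choose the $\beta_l$. Put $a=2m+1$. If $v_1,\dots,v_a\in V$ are independent over $\F_{p^2}$, then the $2a$ vectors $v_i,\iota v_i$ are independent over $\F_p$. Hence the linear map $\beta\mapsto(b_\beta(v_i,v_j))_{i<j}$ is surjective. For random forms $\beta_1,\dots,\beta_k$, the probability that all the values $b_{\beta_l}(v_i,v_j)$ vanish is therefore
$$p^{-ka(a-1)/2}=p^{-2na}.$$
There are fewer than $p^{2na}$ independent tuples $(v_1,\dots,v_a)$. So we can choose the forms in such a way that this happens for none of them.

The commutator pairing of $G$ is $2(b_{\beta_1},\dots,b_{\beta_k})$. The image in $V$ of an abelian subgroup of $G$ thus spans a space of dimension at most $2m$ over $\F_{p^2}$. Hence $r(G)\leq k+4m=8m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{field}]
We define the field, we establish a formula for the product of two truncated exponentials, and we then check the two properties.

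\medskip
\emph{Step 1: the field.}

For a finite extension $F$ of $\Q_p$ inside $\bar\Q_p$, let $K_F$ be the henselization of $F(t_1,\dots,t_n)$ for the Gauss valuation $v$, normalized by $v(p)=1$. Let $K$ be the union of the $K_F$ and let $\cO$ be its valuation ring. We view $K$ as an extension of $\C$ by means of an isomorphism $\bar\Q_p\simeq\C$. We write $(u)\in H^1(K,\F_p)$ for the Kummer class of $u\in K^*$. It is zero for $u\in\bar\Q_p^*$.

As $n<p$, we can choose $\varpi\in\bar\Q_p$ with
\begin{equation}\label{val}
\frac1{p-1}<v(\varpi)<\frac{p}{n(p-1)}.
\end{equation}
By the first inequality and Hensel's lemma, the elements of $1+\varpi^p\cO$ are $p$-th powers. Let $E(x)=\sum_{i=0}^{p-1}x^i/i!$. For $x,y\in\varpi\cO$ we have $E(x+y)\equiv E(x)E(y)$ modulo $\varpi^p$. Hence
$$e:\varpi\cO\to H^1(K,\F_p),\qquad e(x)=(E(x)),$$
is additive. It vanishes on $\varpi^p\cO$ and on $p\varpi\cO$. In particular, it is $\Z_p$-linear.

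\medskip
\emph{Step 2: products of exponentials.}

We claim that for nonzero $x,y\in\varpi\cO$ one has
\begin{equation}\label{exp}
e(x)\,(x)=0\qquad\text{and}\qquad e(x)\,e(y)=e(xy)\,(y).
\end{equation}
This is an analogue of Bloch's description of $K_2$ of a nilpotent thickening \cite{Bl}; we give a direct proof.

Modulo $\varpi^p$ we have $1-x\equiv E(-\sum_{i=1}^{p-1}x^i/i)$. Let $\zeta\in\mu_{p-1}\subset\Z_p$, with reduction $\bar\zeta\in\F_p^*$. The Steinberg relation for $\zeta x$ reads
$$\sum_{i=1}^{p-1}\frac{\bar\zeta^{\,i}}{i}\,e(x^i)\,(x)=0.$$
The characters $\zeta\mapsto\bar\zeta^{\,i}$ which occur here are distinct. So each term vanishes, and the term $i=1$ gives the first formula.

We now apply the first formula to $xE(\zeta y)$. Since $e(xy^{p-1})=0$, we get
$$\Big(\sum_{i=0}^{p-2}\frac{\bar\zeta^{\,i}}{i!}\,e(xy^i)\Big)\big((x)+\bar\zeta\, e(y)\big)=0.$$
The coefficient of the character $\bar\zeta$ is $e(xy)(x)+e(x)e(y)$, so this class is zero. The first formula for $xy$ gives $e(xy)(x)=-e(xy)(y)$, and (\ref{exp}) follows.

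\medskip
\emph{Step 3: the map $\psi$.}

Put
$$\psi\Big(\sum_i\lambda_iw_i\Big)=\sum_i e(\varpi\tilde\lambda_it_i),$$
where $\tilde\lambda_i$ is a lift of $\lambda_i\in\F_{p^2}$ to the ring of integers of the unramified quadratic extension of $\Q_p$. By Step 1 this does not depend on the lifts, and $\psi$ is additive. By (\ref{exp}),
$$\psi(\lambda w_i)\,\psi(\mu w_j)=e(\varpi^2\tilde\lambda\tilde\mu\, t_it_j)\,(t_j).$$
The right hand side depends only on the product $\lambda\mu$, which proves (i).

Applying (\ref{exp}) repeatedly, we find
\begin{equation}\label{top}
\psi(w_1)\cdots\psi(w_n)=\pm\, e(\varpi^nt_1\cdots t_n)\,(t_2)\cdots(t_n).
\end{equation}
We use the following consequence of the computation by Bloch and Kato of the unit filtration \cite[Corollary 1.4.1]{BK}. Let $F/\Q_p$ be a finite extension containing $\mu_p$, and let $c\in F$ satisfy $0<v(c)<p/(p-1)$. Let $u,b_2,\dots,b_n$ be units of $K_F$ whose residues satisfy $d\bar u\wedge d\bar b_2\wedge\dots\wedge d\bar b_n\neq 0$. Then
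$$(1+cu)\,(b_2)\cdots(b_n)\neq 0\quad\text{in }H^n(K_F,\F_p).$$

Take $c=\varpi^n$, which is allowed by the second inequality in (\ref{val}). Take $b_i=t_i$, and define $u$ by $1+cu=E(ct_1\cdots t_n)$. Then $\bar u=\bar t_1\cdots\bar t_n$, so the condition on differentials holds. The symbol on the right of (\ref{top}) is thus nonzero over $K_F$ for every $F$ containing $\mu_p$ and $\varpi$. Hence it is nonzero over $K$, which proves (ii).
\end{proof}

\begin{rem}
In Theorem \ref{main}(ii) and in Theorem \ref{rank}, the prime has to grow with the degree. Our arguments do not decide whether the ratios $s(G)/s_0(G)$ and $s_0(G)/r(G)$ are bounded for a fixed $p$. Nor do they decide whether $s(G)$ is bounded by some function of $s_0(G)$ for all $p$-groups. By Theorem \ref{main}(ii), such a function, if independent of $p$, must grow at least quadratically.
\end{rem}

\end{document}
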